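\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hmargin=3cm, vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{The exact rate of escape at exceptional times\\ for the switch random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prigent and Roberts found exceptional times at which the dynamical switch random walk escapes to infinity faster than $n^\alpha$ for $\alpha<1/2$. They ruled this out for $\alpha>1/2$ and asked what happens at $\alpha=1/2$. We show that escape at rate $\sqrt n$ does occur, on a set of times of Hausdorff dimension $1/2$. The largest value of $\liminf_n Z_n(t)/\sqrt n$ is exactly $1$, and we find the dimension of the set of times at which it takes any given value.

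These results come from a necessary and sufficient condition for the existence of a time at which the walk eventually stays above a given curve. The curve may be any function that is bounded above by a multiple of $\sqrt n$. For the curve $\sqrt n\,(1-a/\log n)$, such times exist if and only if $a>1+\sqrt e\int_1^\infty e^{-x^2/2}\d x$.
\end{abstract}

\section{Introduction and results}

A simple symmetric random walk can be built from fair coins in two ways. Each coin may say whether the next step is up or down, or it may say whether the next step repeats or reverses the previous one. Following Prigent and Roberts \cite{PR}, we call these the \emph{compass} walk and the \emph{switch} walk. If the coins are continually tossed afresh, then the compass walk remains recurrent at all times, whereas the switch walk has exceptional times at which it runs off to infinity. This article determines how fast it can do so.

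To make this precise, let $(X_j(t),\,t\ge0)$, $j\in\N$, be independent right-continuous processes. Each starts from a uniform element of $\{-1,1\}$ and is replaced by a new independent uniform element whenever its own rate $1$ Poisson clock rings. The dynamical switch walk is
\[Z_n(t)=\sum_{k=1}^n \xi_k(t),\qquad\text{where}\quad \xi_k(t)=\prod_{j=1}^k X_j(t).\]
For fixed $t$ the steps $\xi_k(t)$ are independent uniform signs, so $Z(t)$ is a simple symmetric random walk. We omit $t$ when only one fixed time is involved. For $\alpha\ge0$ set
\[\Ecal_\alpha=\Big\{t\in[0,1]:\liminf_{n\to\infty}\frac{Z_n(t)}{n^\alpha}>0\Big\}.\]
The main theorem of \cite{PR} states that, almost surely, $\Ecal_\alpha$ has Hausdorff dimension $1/2$ when $\alpha<1/2$ and is empty when $\alpha>1/2$. Whether $\Ecal_{1/2}$ is empty is left there as an open question.

Our first result answers this question and describes the whole range of behaviour on the scale $\sqrt n$. For $t\in[0,1]$ write
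\[\Lambda(t)=\liminf_{n\to\infty}\frac{Z_n(t)}{\sqrt n}.\]
For $\nu>0$, let $H_\nu$ be the Hermite function, that is, the solution of $H''-xH'+\nu H=0$ with $H_\nu(x)\sim x^\nu$ as $x\to\infty$. For $c\in\R$, define $\theta(c)>0$ by requiring that $c$ be the largest real zero of $H_{2\theta(c)}$. Then $\theta$ is a smooth increasing bijection from $\R$ to $(0,\infty)$; see Lemma \ref{hermite}. Since $H_1(x)=x$ and $H_2(x)=x^2-1$, we have
\[\theta(0)=1/2\qquad\text{and}\qquad\theta(1)=1.\]
Throughout, $\dim$ denotes Hausdorff dimension.

\begin{thm}\label{mainthm}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item The set $\Ecal_{1/2}$ is non-empty and has dimension $1/2$.
\item The function $\Lambda$ attains its maximum over $[0,1]$, and this maximum is $1$. However, for every $t\in[0,1]$ we have $Z_n(t)<\sqrt n$ for infinitely many $n$.
\item For all $c\le1$, $\dim\{t:\Lambda(t)\ge c\}=1-\theta(c)$.
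\end{enumerate}
Moreover, for each fixed $c\le 1$, the set $\{t:\Lambda(t)=c\}$ almost surely has dimension $1-\theta(c)$.
\end{thm}

This contains the theorem of \cite{PR}. Indeed, $\Ecal_{1/2}\subset\Ecal_\alpha\subset\{\Lambda\ge0\}$ for $\alpha<1/2$, and $\Ecal_\alpha\subset\{\Lambda=\infty\}$ for $\alpha>1/2$.

Behind Theorem \ref{mainthm} is a criterion for general curves. By a \emph{boundary} we mean a function $f:\N\to[-\infty,\infty)$ such that $f(n)\le n$ for all $n$; this condition ensures that the probabilities below are positive. Define
\[\Ecal(f)=\{t\in[0,1]: Z_n(t)\ge f(n)\text{ for all large }n\},\]
\[p_n(f)=\P\big(Z_k\ge f(k)\ \ \forall k=1,\ldots,n\big)\qquad\text{and}\qquad \beta(f)=\limsup_{n\to\infty}\frac{\log(1/p_n(f))}{\log n}.\]

\begin{thm}\label{criterion}
Let $f$ be a boundary with $\sup_n f(n)/\sqrt n<\infty$. If
\begin{equation}\label{test}
\sum_{n=1}^\infty\frac{1}{n^2p_n(f)}<\infty,
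\end{equation}
then almost surely $\Ecal(f)$ is uncountable, dense in $[0,1]$, and of dimension $1-\beta(f)$. If the sum diverges, then $\Ecal(f)$ is almost surely empty.
\end{thm}

No monotonicity or smoothness of $f$ is required. The second half of the theorem holds even without the growth condition; we do not know whether the first half does. When $f(n)/\sqrt n$ has bounded variation, for example when it is bounded and monotone, the criterion becomes explicit. Let
\[a_*=1+\sqrt e\int_1^\infty e^{-x^2/2}\d x=1.655\ldots\]

\begin{thm}\label{explicit}
Let $(c_n)$ be a real sequence with $\sum_n|c_{n+1}-c_n|<\infty$. The probability that there exists $t\in[0,1]$ with $Z_n(t)\ge c_n\sqrt n$ for all large $n$ is $1$ or $0$, according to whether
\[\sum_{n=1}^\infty\frac1{n^2}\exp\Big(\sum_{k=1}^n\frac{\theta(c_k)}{k}\Big)\]
converges or diverges. In particular, for the curve $\sqrt n\,(1-a/\log n)$ such times exist if and only if $a>a_*$. Furthermore, almost surely,
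\begin{equation}\label{secondorder}
\max_{t\in[0,1]}\ \liminf_{n\to\infty}\ \frac{Z_n(t)-\sqrt n}{\sqrt n/\log n}=-a_*.
\end{equation}
\end{thm}

We can also say how fast the walk escapes when $t$ is confined to a prescribed set.

\begin{thm}\label{restricted}
Let $F\subset[0,1]$ be a non-empty deterministic closed set and let $c\in\R$. Almost surely, the set $\{t\in F:\Lambda(t)\ge c\}$ is empty if $\theta(c)>\dim F$, and has dimension $\dim F-\theta(c)$ if $\theta(c)<\dim F$. Hence $\sup_{t\in F}\Lambda(t)=\theta^{-1}(\dim F)$ almost surely, where $\theta^{-1}(0)=-\infty$.
\end{thm}

\section{Background and notation}

\subsection{Existing literature}

The study of exceptional times under independent resampling goes back to the work of H\"aggstr\"om, Peres and Steif \cite{HPS} on dynamical percolation. For spherically symmetric trees they gave a summability criterion, of which \eqref{test} is an analogue. Benjamini, H\"aggstr\"om, Peres and Steif \cite{BHPS} introduced dynamical random walks and showed that the compass walk has no exceptional times for recurrence or for the law of the iterated logarithm. In two dimensions there are exceptional times of transience, as shown by Hoffman \cite{Hoffman}; see also Amir and Hoffman \cite{AH}.

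The closest work to ours is \cite{PR}, whose results we described above. Prigent's thesis \cite{Pthesis}, of which we have seen only the abstract, also treats a Brownian version of the model. We are not aware of an earlier result on $\Ecal_{1/2}$. From \cite{PR} we take the observation that the walks at two times are the sum and the difference of two walks run on complementary sets of steps. The correlation estimate of \cite{PR} concerns the constant boundary. It is enough for $\alpha<1/2$ because staying above $n^\alpha$ then has the same order of probability as staying positive. This is false for $c\sqrt n$ with $c>0$, so we need a different argument.

Fontes, Newman, Ravishankar and Schertzer \cite{FNRS} studied square-root boundaries for another model, the dynamical discrete web. They found exceptional times at which a path stays above a curve of order $-\sqrt n$, and gave upper and lower bounds on their dimension. They compare the paths at two times with independent walks by means of a time change and a modulus of continuity estimate, and our Lemma \ref{coupling} follows that scheme.

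Theorem \ref{mainthm} has a counterpart in the local behaviour of a single Brownian path $B$. Davis \cite{Davis} proved that $\sup_t\liminf_{h\downarrow0}h^{-1/2}(B_{t+h}-B_t)=1$. Davis and Perkins \cite{DP} showed that this supremum is attained, although there is no $t$ with $B_{t+h}-B_t\ge\sqrt h$ for all small $h$. Related dimension results are due to Perkins \cite{Perkins}. We do not use these theorems.

The probability that a single path avoids a square-root boundary has been studied by Breiman \cite{Breiman}, Novikov \cite{Novikov}, Uchiyama \cite{Uchiyama}, Greenwood and Perkins \cite{GP}, and recently Denisov, Sakhanenko, Terveer and Wachtel \cite{DSTW}. The exponent $\theta$ and the use of Hermite functions as approximate martingales belong to that literature. We include a short proof of the estimate we need, Proposition \ref{static}, because we require bounded multiplicative error for varying $c_n$. For constant $c_n$, sharper asymptotics are given in \cite{DSTW}.

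\subsection{Layout of article}

Section \ref{sketch} explains the ideas informally. In Section \ref{outline} we deduce the four theorems from two propositions and some lemmas. The first of these, Proposition \ref{twopoint}, is a correlation bound for arbitrary boundaries of order at most $\sqrt n$. It is the main new ingredient and is proved in Section \ref{twopointsec}. The second, Proposition \ref{static}, is proved in Section \ref{staticsec}. The remaining lemmas are dealt with in Section \ref{techsec}.

\subsection{Notation and preparatory results}

We write $C$ for a finite positive constant that may change from line to line, and $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$. The letter $S$ denotes a simple symmetric random walk started from $0$.

For $M\ge1$, let $\B_M$ be the set of boundaries with $f(n)\le M\sqrt n$ for all $n$. Given a boundary $f$, let
\[P_n(t)=\{Z_k(t)\ge f(k)\ \ \forall k=1,\ldots,n\},\qquad T_n(f)=\{t\in[0,1]:P_n(t)\text{ holds}\},\]
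and $T(f)=\bigcap_nT_n(f)$. We abbreviate $p_n(f)$ to $p_n$, and set $p_0=1$ and $p_u=p_{\lceil u\rceil}$ for real $u>0$.

The events $P_n$ are increasing functions of the steps $\xi_k$, though not of the bits $X_j$. We always apply the FKG inequality \cite{FKG} to the steps: any two increasing events are positively correlated. For example, let $f^N$ equal $-\infty$ on $\{1,\ldots,N\}$ and $f$ elsewhere. Then
\begin{equation}\label{trunc}
p_n(f)\le p_n(f^N)\le\frac{p_n(f)}{p_N(f)}\qquad\text{and}\qquad\Ecal(f)=\bigcup_NT(f^N).
\end{equation}

We need two standard facts about dimension \cite[Chapter 8]{Mattila}. The $\gamma$-energy of a finite measure $\mu$ is $\iint|s-t|^{-\gamma}\d\mu(s)\d\mu(t)$. A measure of finite $\gamma$-energy gives no mass to Borel sets of dimension less than $\gamma$. Conversely, a compact set of dimension greater than $\gamma>0$ supports a probability measure of finite $\gamma$-energy.

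\begin{lem}\label{doubling}
There exists $\kappa=\kappa(M)\in(0,1)$ such that $p_{4n}\ge\kappa p_n$ for all $f\in\B_M$ and $n\ge1$.
\end{lem}

\begin{proof}
By FKG, $p_{4n}\ge p_n\,\P(Z_k\ge\min(M\sqrt k,k)\ \ \forall k\in(n,4n])$. The last probability is positive for every $n$, and its $\liminf$ is positive by Donsker's theorem.
\end{proof}

\begin{lem}\label{interval}
For any boundary $f$ and closed interval $I\subset[0,1]$, we have $\P(T_n(f)\cap I\ne\emptyset)\le(1+n|I|)p_n$.
\end{lem}

\begin{proof}
If $P_n(t)$ holds for some $t\in I$, then it holds at the left endpoint of $I$ or at a time in $I$ when one of the first $n$ clocks rings. The expected number of such rings is $n|I|$. Given the clocks, the bits at each of these times are independent and uniform.
\end{proof}

The following facts about Hermite functions are classical. For completeness we verify them in Section \ref{techsec}.

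\begin{lem}\label{hermite}
The map $(\nu,x)\mapsto H_\nu(x)$ is smooth. Uniformly for $\nu$ in a bounded subset of $(0,\infty)$, we have $x^{-\nu}H_\nu(x)\to1$ as $x\to\infty$, and each partial derivative of $H$ is bounded by a polynomial in $x$ on $[1,\infty)$. The function $\theta$ is a well-defined smooth increasing bijection from $\R$ to $(0,\infty)$, and $\theta'(1)=1/a_*$.
\end{lem}

\section{Sketch proofs}\label{sketch}

This section is heuristic, and nothing later depends on it.

The steps of $Z(0)$ and $Z(t)$ agree up to the first index at which the bits differ. They are then opposite up to the second such index, then agree again, and so on. Each of these stretches has length of order $1/t$. The two walks therefore behave as one walk for about $1/t$ steps, and look independent on much larger scales. This suggests that
\[\P(P_n(0)\cap P_n(t))\approx p_{1/t}\Big(\frac{p_n}{p_{1/t}}\Big)^2=\frac{p_n^2}{p_{1/t}}.\]
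The second moment method should then produce exceptional times when $\int_0^1\d t/p_{1/t}<\infty$, which is \eqref{test}. For $f(n)=c\sqrt n$ we have $p_n\asymp n^{-\theta(c)}$, so the threshold is at $\theta(c)=1$, that is, at $c=1$.

The difficulty is that $P_n$ is a rare event, and to decide the critical cases we may lose only a constant factor. We cut the steps into blocks $(4^j,4^{j+1}]$. Within a block, the rescaled pair of walks is close to an independent pair, with an error that is a negative power of $4^jt$. We replace the true pair by an independent pair one block at a time, starting from the last block. Each replacement must then be shown to cause a small \emph{relative} error. Two things could go wrong: the walks might be so high that their chance of survival is abnormally large, or so close to a rough part of $f$ that a small displacement matters. An exponential weight controls the first possibility. For the second, we use that the survival probability is monotone in the starting point, and that the starting point has been smoothed by the preceding block. The errors are summable over the blocks with $4^jt\ge1$, and Gronwall's inequality finishes the argument.

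The converse uses only that $P_m$ depends on the first $m$ bits. A density supported on $P_m$ must have Fourier weight at least $1/p_m$ on subsets of those bits, and such Fourier modes take a time of order at least $1/m$ to relax. Summing over $m$ bounds the capacity of $P_n$ by the reciprocal of a partial sum of \eqref{test}.

\section{Outline of the proofs of Theorems \ref{mainthm}--\ref{restricted}}\label{outline}

We state here the results whose proofs are postponed, and give the rest of the argument in full.

\subsection{Existence of exceptional times}

\begin{prop}\label{twopoint}
For each $M\ge1$ there exists $C_0=C_0(M)$ such that for all $f\in\B_M$, $n\ge1$ and $t\in(0,1]$,
\[\P\big(P_n(0)\cap P_n(t)\big)\le C_0\,\frac{p_n^2}{p_{1/t}}.\]
\end{prop}

Call $\varphi:[0,1]\to[1,\infty]$ a \emph{kernel} if it is non-increasing, finite and continuous on $(0,1]$, and $\varphi(0)=\varphi(0+)=\infty$. Write $I_\varphi(\mu)=\iint\varphi(|s-t|)\d\mu(s)\d\mu(t)$. A measure with $I_\varphi(\mu)<\infty$ has no atoms. The next lemma combines Proposition \ref{twopoint} with the second moment method and a zero-one argument.

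\begin{lem}\label{energy}
Let $f\in\B_M$, let $\varphi$ be a kernel, and let $\lambda$ be a non-atomic probability measure on $[0,1]$ such that
\begin{equation}\label{energycond}
\iint\frac{\varphi(|s-t|)}{p_{1/|s-t|}(f)}\d\lambda(s)\d\lambda(t)<\infty.
\end{equation}
Then almost surely $\Ecal(f)\cap\operatorname{supp}\lambda$ carries a probability measure $\mu$ with $I_\varphi(\mu)<\infty$.
\end{lem}

The zero-one argument requires that shifting the boundary does not reduce the order of $p_n$.

\begin{lem}\label{shift}
Let $f\in\B_M$, $m\in\N$ and $b\in\Z$. There exists $\tilde f\in\B_{M+1}$ such that $\tilde f(n)=f(n+m)-b$ for all large $n$, and $\inf_np_n(\tilde f)/p_n(f)>0$.
\end{lem}

Both lemmas are proved in Section \ref{techsec}.

\subsection{$\Ecal(f)$ is empty when the sum diverges}

\begin{lem}\label{capacity}
For any boundary $f$ and any $n\ge1$,
\[\P(T_n(f)\neq\emptyset)\le e\,\Big(\sum_{m=0}^n\frac1{(m+1)(m+2)p_m}\Big)^{-1}.\]
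\end{lem}

\begin{proof}
We use the equilibrium potential of the Markov chain $(X_1(t),\ldots,X_n(t))$. Let $\mathcal L$ be its generator, regard $P_n$ as a subset of $\{-1,1\}^n$, and let $\tau$ be the hitting time of this subset. Put $u(x)=\E[e^{-\tau}\,|\,X(0)=x]$ and $\rho=u-\mathcal Lu$. Then $u=1$ on $P_n$, and conditioning on the first jump shows that $\rho=0$ off $P_n$. Under the uniform measure, which is stationary, we therefore have
\[\E[\rho u]=\E[\rho]=\E[u]=:\chi>0.\]
For $A\subset\{1,\ldots,n\}$, the character $\prod_{j\in A}x_j$ is an eigenfunction of $\mathcal L$ with eigenvalue $-|A|$. The Fourier coefficients thus satisfy $\hat\rho(A)=(1+|A|)\hat u(A)$. With $\max\emptyset=0$, we have
\[\frac1{1+|A|}\ge\frac1{1+\max A}\ge\sum_{m=\max A}^n\frac1{(m+1)(m+2)}.\]
Let $\rho_m=\E[\rho\,|\,X_1,\ldots,X_m]$. By Parseval's identity,
\[\chi=\sum_A\frac{\hat\rho(A)^2}{1+|A|}\ge\sum_{m=0}^n\frac1{(m+1)(m+2)}\sum_{A\subset\{1,\ldots,m\}}\hat\rho(A)^2=\sum_{m=0}^n\frac{\E[\rho_m^2]}{(m+1)(m+2)}.\]
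Now $\rho_m$ has mean $\chi$ and vanishes off $P_m$, so $\E[\rho_m^2]\ge\chi^2/p_m$ by Cauchy--Schwarz. This bounds $\chi$ by the reciprocal of the sum in the statement. Finally $\P(\tau\le1)\le e\,\E[e^{-\tau}]=e\chi$.
\end{proof}

\subsection{Survival probabilities for boundaries of order $\sqrt n$}

\begin{prop}\label{static}
If $\sum_n|c_{n+1}-c_n|<\infty$ and $f(n)=\min(c_n\sqrt n,n)$, then
\[p_n(f)\asymp\exp\Big(-\sum_{k=1}^n\frac{\theta(c_k)}k\Big).\]
\end{prop}

In particular, for $f_c(n)=\min(c\sqrt n,n)$ we have $p_n(f_c)\asymp n^{-\theta(c)}$.

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that the sum diverges. By \eqref{trunc} it also diverges for each $f^N$. Letting $n\to\infty$ in Lemma \ref{capacity} shows that each $T(f^N)$ is almost surely empty, and hence so is $\Ecal(f)$.

Suppose now that \eqref{test} holds, and write $\beta=\beta(f)$. Since $p_n$ is non-increasing, $1/(np_n)$ is bounded, so $\beta\le1$. Also $\int_0^1\d u/p_{1/u}<\infty$. Choose $u_k\downarrow0$ with $\int_0^{u_k}\d u/p_{1/u}\le2^{-k}$. Then $\varphi(u)=1+\sum_k(1-u/u_k)_+$ is a kernel with
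\begin{equation}\label{kernelint}
\int_0^1\frac{\varphi(u)}{p_{1/u}}\d u<\infty.
\end{equation}
Apply Lemma \ref{energy} with $\lambda$ the uniform measure on each interval with rational endpoints. Almost surely, the part of $\Ecal(f)$ in every such interval carries a non-atomic probability measure. Thus $\Ecal(f)$ is dense and uncountable.

If $\beta<1$, take positive numbers $\gamma_k\uparrow1-\beta$ with $\gamma_k<1-\beta$. Each integral $\int_0^1u^{-\gamma_k}\d u/p_{1/u}$ is finite. So if $b_k>0$ decreases fast enough, then $\varphi(u)=1+\sum_kb_ku^{-\gamma_k}$ is a kernel satisfying \eqref{kernelint}. By Lemma \ref{energy}, almost surely
\begin{equation}\label{goodmeasure}
\Ecal(f)\text{ carries a probability measure with finite $\gamma$-energy for every }\gamma<1-\beta.
\end{equation}
This gives $\dim\Ecal(f)\ge1-\beta$, an inequality which is trivial when $\beta=1$.

For the upper bound, fix $N$ and $\gamma>1-\beta$. Let $D_n$ be the number of intervals $[(i-1)/n,i/n]$ that meet $T_n(f^N)$. By Lemma \ref{interval} and \eqref{trunc}, $\E[n^{-\gamma}D_n]\le2n^{1-\gamma}p_n/p_N$, and the right-hand side has $\liminf$ zero. By Fatou's lemma, $\liminf_n n^{-\gamma}D_n=0$ almost surely, so $\dim T(f^N)\le\gamma$. Now take the union over $N$ and let $\gamma\downarrow1-\beta$.
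\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The sequence $(c_n)$ is bounded, so the test follows from Theorem \ref{criterion} and Proposition \ref{static}. By Lemma \ref{hermite}, $\theta(1-x)=1-x/a_*+O(x^2)$ as $x\to0$. If $c_n=1-a/\log n$ for large $n$, then since $\sum_k1/(k\log^2k)<\infty$,
\[\exp\Big(\sum_{k=1}^n\frac{\theta(c_k)}k\Big)\asymp\frac n{(\log n)^{a/a_*}}.\]
The series therefore converges exactly when $a>a_*$. The case $a=a_*$ shows that almost surely the $\liminf$ in \eqref{secondorder} is at most $-a_*$ for every $t$. To see that this value is attained, take
\[c_n=1-\frac{a_*}{\log n}-\frac{2a_*}{\log n\,\log\log n}\]
for large $n$. The $n$th term of the series is then of order $1/(n\log n\,(\log\log n)^2)$, so the series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{explicit} with $a=0$, the set $\Ecal(f_1)$ is almost surely empty. This is the second assertion of (ii), and it implies that $\Lambda\le1$ everywhere. Taking $a>a_*$ instead gives a time with $\Lambda(t)\ge1$, which completes (ii).

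By Theorem \ref{criterion} and Proposition \ref{static}, almost surely $\dim\Ecal(f_c)=1-\theta(c)$ for all rational $c<1$. Whenever $c'<c\le c''$ we have
\[\Ecal(f_{c''})\subset\{\Lambda\ge c\}\subset\Ecal(f_{c'}),\]
so (iii) follows from the continuity of $\theta$. Since $\Ecal_{1/2}=\bigcup_k\{\Lambda\ge1/k\}$, its dimension is $\sup_k(1-\theta(1/k))=1/2$, which is (i).

The final statement for $c=1$ follows from (ii) and (iii). Fix $c<1$, and let $\mu$ be the measure provided by \eqref{goodmeasure} for $f_c$. It is carried by $\{\Lambda\ge c\}$. Each Borel set $\{\Lambda\ge c+1/k\}$ is empty or has dimension strictly less than $1-\theta(c)$, and so is $\mu$-null. Hence $\mu$ is carried by $\{\Lambda=c\}$, which therefore has dimension at least $1-\theta(c)$. The reverse inequality is contained in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}]
If $0<\gamma<\dim F-\theta(c)$, then $F$ supports a probability measure $\lambda$ of finite $(\gamma+\theta(c))$-energy. Lemma \ref{energy}, applied to $f_c$ and $\varphi(u)=u^{-\gamma}$, gives $\dim(F\cap\Ecal(f_c))\ge\gamma$ almost surely. This proves the lower bound.

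For the upper bound, take $c'<c$, $N\in\N$ and $\gamma\ge0$ with $\gamma+\theta(c')>\dim F$. By Lemma \ref{interval} with $n=\lceil1/|I|\rceil$, a closed interval $I$ of positive length meets $T(f_{c'}^N)$ with probability at most $C|I|^{\theta(c')}$, where $C$ depends on $c'$ and $N$. We can cover $F$ by such intervals $I_i$ with $\sum_i|I_i|^{\gamma+\theta(c')}$ as small as we like. The expected sum of $|I_i|^\gamma$ over those intervals that meet $T(f^N_{c'})$ is then also as small as we like. By Fatou's lemma, $F\cap T(f^N_{c'})$ almost surely has zero $\gamma$-dimensional Hausdorff measure; for $\gamma=0$ this says that it is empty. Since $\{\Lambda\ge c\}\subset\bigcup_NT(f^N_{c'})$, we conclude by letting $c'\uparrow c$. The formula for the supremum follows by considering all rational $c$.
\end{proof}

\section{Proof of Proposition \ref{twopoint}: correlations between two times}\label{twopointsec}

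Fix $f\in\B_M$. All constants in this section depend only on $M$. Write $q_j=p_{4^j}$, so that $\kappa q_j\le q_{j+1}\le q_j$ by Lemma \ref{doubling}.

The $j$th \emph{block} consists of the steps in $(4^j,4^{j+1}]$, and has length $N_j=3\cdot4^j$. We measure the position at step $4^j$ in units of $2^j$. A walk that enters the $j$th block at rescaled position $x\in\R$ leaves it at rescaled position
\[\zeta_j(x)=\tfrac12\big(x+2^{-j}S_{N_j}\big).\]
Define the weight $w(x)=\max(1,e^x)$. Uniformly in $j\ge0$, $x\in\R$ and intervals $I$, we have
\begin{equation}\label{moments}
\E[w(\zeta_j(x))^2]\le6w(x),\qquad\E[w(\zeta_j(x))^8]\le Cw(x)^8,\qquad\P(\zeta_j(x)\in I)\le C(|I|+2^{-j}).
\end{equation}
To check these, recall that $\E[e^{uS_n}]\le e^{u^2n/2}$. The first expectation is then at most $1+e^{x+3/2}$. The second bound follows from $w(\zeta_j(x))\le w(x)\exp(2^{-j}|S_{N_j}|)$, and the third from $\max_y\P(S_n=y)\le Cn^{-1/2}$.

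Let $\C$ be the set of non-negative, non-decreasing functions $g$ on $\R$ with $\|g\|:=\sup_xg(x)/w(x)<\infty$. Define
\[K_jg(x)=\E\big[g(\zeta_j(x));\ 2^jx+S_k\ge f(4^j+k)\ \ \forall k=1,\ldots,N_j\big].\]
Then $K_j$ maps $\C$ to itself, and $\|K_jg\|\le6\|g\|$. For $j\le r$, let $K_{j,r}=K_jK_{j+1}\cdots K_{r-1}$, with $K_{r,r}$ the identity. Also set
\[\pi_j(g)=\E\big[g(2^{-j}Z_{4^j});\,P_{4^j}\big].\]
We have $\pi_j(1)=q_j$, and $\pi_r(g)=\pi_j(K_{j,r}g)$ by the Markov property. Our first lemma collects what we need to know about one walk.

\begin{lem}\label{onewalk}
There exist constants $C$ and $R_1$ such that for all $0\le j\le r$,
\[\text{\rm(a) }\ \pi_j(w^2)\le Cq_j,\qquad\text{\rm(b) }\ \|K_{j,r}w\|\le C\,\frac{q_r}{q_j},\qquad\text{\rm(c) }\ K_{j,r}1(R_1)\ge\frac{q_r}{2q_j}.\]
\end{lem}

Now fix $t\in(0,1]$. For non-negative functions $h$ on $\R^2$, define
\[\Pi_j(h)=\E\big[h\big(2^{-j}Z_{4^j}(0),\,2^{-j}Z_{4^j}(t)\big);\ P_{4^j}(0)\cap P_{4^j}(t)\big],\]
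and write $(g\otimes g)(x,y)=g(x)g(y)$. Within a block, each of the two walks is marginally a simple symmetric random walk, whatever has happened earlier. So Cauchy--Schwarz and \eqref{moments} give
\begin{equation}\label{crude}
\Pi_{j+1}(w\otimes w)\le6\,\Pi_j(w\otimes w).
\end{equation}
Let $\ell$ be the least integer with $4^\ell t\ge1$, so that $\ell\ge0$, and for $j\ge\ell$ set
\[\eps_j=(4^jt)^{-1/20}\in[2^{-j},1].\]
The next lemma bounds the cost of making the two walks independent in one block.

\begin{lem}\label{replace}
For all $j\ge\ell+1$ and $g\in\C$,
\[\Pi_{j+1}(g\otimes g)\le\Pi_j(K_jg\otimes K_jg)+C\eps_j^{1/4}\,\|g\|^2\,\Pi_{j-1}(w\otimes w).\]
\end{lem}

We first show that these two lemmas imply the proposition.

\begin{proof}[Proof of Proposition \ref{twopoint}]
Let $v_j=\Pi_j(w\otimes w)/q_j^2$. By Cauchy--Schwarz and Lemma \ref{onewalk}(a),
\begin{equation}\label{start}
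v_\ell\le\pi_\ell(w^2)/q_\ell^2\le C/q_\ell.
\end{equation}
Fix $r\ge\ell+1$ and put $g_j=K_{j,r}w$, so that $g_r=w$ and $g_j=K_jg_{j+1}$. Applying Lemma \ref{replace} to $g_{j+1}$ for $j=r-1,\ldots,\ell+1$ in turn gives
\[\Pi_r(w\otimes w)\le\|g_{\ell+1}\|^2\,\Pi_{\ell+1}(w\otimes w)+C\sum_{j=\ell+1}^{r-1}\eps_j^{1/4}\|g_{j+1}\|^2\,\Pi_{j-1}(w\otimes w).\]
By Lemmas \ref{onewalk}(b) and \ref{doubling}, $\|g_{\ell+1}\|\le Cq_r/q_\ell$ and $\|g_{j+1}\|\le Cq_r/q_{j-1}$. Dividing by $q_r^2$ and using \eqref{crude}, we obtain
\[v_r\le Cv_\ell+C\sum_{j=\ell+1}^{r-1}\eps_j^{1/4}v_{j-1}\qquad\text{for all }r\ge\ell+1.\]
Since $\sum_{j>\ell}\eps_j^{1/4}\le\sum_{i\ge1}4^{-i/80}<\infty$, the discrete Gronwall inequality and \eqref{start} yield
\[v_r\le Cv_\ell\prod_{j>\ell}\big(1+C\eps_j^{1/4}\big)\le C/q_\ell\qquad\text{for all }r\ge\ell.\]

We have $4^\ell\le4/t$, so $q_\ell\ge\kappa p_{1/t}$. If $n\ge4^\ell$, choose $r$ with $4^r\le n<4^{r+1}$. Then $q_r\le p_n/\kappa$, and as $w\ge1$,
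\[\P(P_n(0)\cap P_n(t))\le\Pi_r(w\otimes w)\le Cq_r^2/q_\ell\le Cp_n^2/p_{1/t}.\]
If $n<4^\ell$, then $p_n\ge q_\ell\ge\kappa p_{1/t}$, so the trivial bound $\P(P_n(0)\cap P_n(t))\le p_n$ is enough.
\end{proof}

To prove Lemma \ref{replace} we need the joint law of the two walks in a block. The variables $X_i(0)X_i(t)$ are independent, have mean $e^{-t}$, and are independent of $X(0)$. Condition on the first $4^j$ bits at both times, and let $\sigma_k=\xi_{4^j+k}(0)\,\xi_{4^j+k}(t)$ for $k\ge0$. The displacements of $Z(0)$ and $Z(t)$ after step $4^j$ are then
\[S_k\qquad\text{and}\qquad S'_k=\sum_{i=1}^k\sigma_i(S_i-S_{i-1}),\]
where $S$ is a simple symmetric random walk independent of $\sigma$. Whatever the value of $\sigma_0$, we have $\E[\sigma_i\sigma_k]=e^{-t|i-k|}$.

\begin{lem}\label{coupling}
Let $j\ge\ell$. For either value of $\sigma_0$, the pair $(S,S')$ can be coupled with a pair $(\tilde S,\tilde S')$ of independent simple symmetric random walks so that
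\[\P\Big(\max_{k\le N_j}\max\big(|S_k-\tilde S_k|,\,|S'_k-\tilde S'_k|\big)>\eps_j2^j\Big)\le C\eps_j^2.\]
\end{lem}

The functions in $\C$ need not be continuous. The following estimate serves instead.

\begin{lem}\label{smoothing}
Let $j\ge1$, $\eps\in[2^{-j},1]$ and $G\in\C$. If $Y$ and $Y'$ have the laws of $\zeta_{j-1}(x)$ and $\zeta_{j-1}(y)$, with any joint distribution, then
\[\E\big[\big(G(Y+\eps)-G(Y)\big)w(Y')\big]\le C\eps^{1/4}\,\|G\|\,w(x)w(y).\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{replace}]
Write $\eps=\eps_j$ and $G=K_jg$. Condition on the first $4^j$ bits at both times, and let $x$ and $y$ be the rescaled positions of the two walks at step $4^j$. Let $Q$ be the conditional expectation of $g\otimes g$, evaluated at the rescaled positions at step $4^{j+1}$, on the event that both walks stay at or above $f$ throughout the $j$th block.

Use the coupling from Lemma \ref{coupling}, and let $B$ be the unlikely event appearing there. Off $B$, for all $k\le N_j$,
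\[2^jx+S_k\le2^j(x+\eps)+\tilde S_k\qquad\text{and}\qquad2^jy+S'_k\le2^j(y+\eps)+\tilde S'_k.\]
Since $g$ is non-decreasing and $\tilde S$ and $\tilde S'$ are independent, the contribution of $B^c$ to $Q$ is at most $G(x+\eps)G(y+\eps)$. By H\"older's inequality with exponents $(4,4,2)$ and \eqref{moments}, the contribution of $B$ is at most $C\eps\|g\|^2w(x)w(y)$.

Let $\Delta(x)=G(x+\eps)-G(x)\ge0$. Then
\[G(x+\eps)G(y+\eps)=G(x)G(y)+\Delta(x)G(y+\eps)+G(x)\Delta(y).\]
As $\|G\|\le6\|g\|$ and $w(y+\eps)\le e\,w(y)$, we deduce that $Q\le G(x)G(y)+h(x,y)$, where
\[h(x,y)=C\|g\|\big(\Delta(x)w(y)+w(x)\Delta(y)\big)+C\eps\|g\|^2w(x)w(y).\]
Hence $\Pi_{j+1}(g\otimes g)\le\Pi_j(G\otimes G)+\Pi_j(h)$.

Since $h\ge0$, we may bound $\Pi_j(h)$ above by dropping the requirement that the walks stay above $f$ during the $(j-1)$th block. We then condition on the first $4^{j-1}$ bits at both times. Applying Lemma \ref{smoothing} to the terms containing $\Delta$, and \eqref{crude} to the last term, we get $\Pi_j(h)\le C\eps^{1/4}\|g\|^2\,\Pi_{j-1}(w\otimes w)$.
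\end{proof}

It remains to prove the three auxiliary lemmas.

\begin{proof}[Proof of Lemma \ref{onewalk}]
For any $g\in\C$ and $R\ge0$, considering $y\le R$ and $y>R$ separately shows that
\begin{equation}\label{split}
g(y)\le g(R)+e^{-R}\|g\|\,w(y)^2\qquad\text{for all }y\in\R.
\end{equation}
Fix $R\ge 0$ with $6e^{-R}\le\kappa/2$.

(a) By \eqref{moments}, $\pi_{j+1}(w^2)\le6\pi_j(w)$. So \eqref{split} with $g=w$ gives
\[\frac{\pi_{j+1}(w)}{q_{j+1}}\le e^R+\frac\kappa2\cdot\frac{\pi_j(w)}{q_{j+1}}\le e^R+\frac12\cdot\frac{\pi_j(w)}{q_j}.\]
As $\pi_0(w)\le\pi_0(w^2)\le e^2q_0$, it follows that $\pi_j(w)\le Cq_j$ for all $j$. Therefore $\pi_{j+1}(w^2)\le6\pi_j(w)\le Cq_{j+1}$.

(b) Fix $r$, and let $g_j=K_{j,r}w$ and $b_j=\|g_j\|q_j/q_r$, so that $b_r=1$. For $j<r$, \eqref{split} and \eqref{moments} give
\begin{equation}\label{backward}
\|g_j\|\le g_{j+1}(R)+\frac\kappa2\|g_{j+1}\|.
\end{equation}
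By (a), the monotonicity of $g_{j+1}$, and FKG,
\[Cq_r\ge\pi_r(w)=\pi_{j+1}(g_{j+1})\ge g_{j+1}(R)\,q_{j+1}\,\P\big(Z_{4^{j+1}}\ge R2^{j+1}\big).\]
By the central limit theorem, the last probability is bounded away from zero for $j\ge j_0$, where $j_0$ depends only on $R$. For such $j$ we have $g_{j+1}(R)\le Cq_r/q_{j+1}$, and \eqref{backward} implies $b_j\le C+b_{j+1}/2$. For the finitely many $j<j_0$ we use $\|g_j\|\le6\|g_{j+1}\|$, which gives $b_j\le6b_{j+1}/\kappa$. Downward induction now bounds $b_j$ uniformly in $j$ and $r$.

(c) Let $g=K_{j,r}1$, so that $\|g\|\le Cq_r/q_j$ by (b). Using \eqref{split} with $R_1$ in place of $R$, and then (a),
\[q_r=\pi_j(g)\le g(R_1)q_j+e^{-R_1}\|g\|\pi_j(w^2)\le g(R_1)q_j+Ce^{-R_1}q_r.\]
It suffices to choose $R_1$ with $Ce^{-R_1}\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Write $N=N_j$ and $\eps=\eps_j$. Take simple symmetric random walks $U$ and $V$ and a sequence $\tilde\sigma$ of independent uniform signs, with $U,V,\sigma,\tilde\sigma$ independent. Let $a_k=\#\{1\le i\le k:\sigma_i=1\}$. As in \cite{PR}, we may realise the two walks as
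\[S_k=U_{a_k}+V_{k-a_k},\qquad S'_k=U_{a_k}-V_{k-a_k}.\]
Define $\tilde a$, $\tilde S$ and $\tilde S'$ in the same way from $\tilde\sigma$, using the same $U$ and $V$. The steps of $\tilde S'$ are those of $\tilde S$ multiplied by independent uniform signs, so $\tilde S$ and $\tilde S'$ are independent.

For $k\le N$,
\[\E[(a_k-k/2)^2]=\frac14\sum_{i,i'=1}^ke^{-t|i-i'|}\le\frac k4\cdot\frac{1+e^{-t}}{1-e^{-t}}\le\frac Nt,\]
and the same bound holds for $\tilde a_k$. Thus $\E[(a_k-\tilde a_k)^2]\le4N/t$. Let $L=\lceil\eps^6N\rceil$. Since $1\le\eps^6N\le N$, we have $L\le\min(2\eps^6N,N)$. The difference $a_k-\tilde a_k$ changes by at most $1$ at each step. Applying Chebyshev's inequality at the multiples of $L$, we get
\[\P\Big(\max_{k\le N}|a_k-\tilde a_k|>2L\Big)\le\frac NL\cdot\frac{4N}{tL^2}\le\frac4{\eps^{18}Nt}\le2\eps^2.\]

Any two indices in $[0,N]$ that differ by at most $2L$ lie in a common window $[iL,(i+3)L]$ with $0\le i\le N/L$. By Doob's inequality and the bound $\E[U_n^4]\le3n^2$, the probability that $U$ or $V$ oscillates by more than $\eps2^j/2$ in one of these windows is at most
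\[C\,\frac NL\cdot\frac{L^2}{\eps^4N^2}\le C\eps^2.\]
Outside these two events, both $|S_k-\tilde S_k|$ and $|S'_k-\tilde S'_k|$ are at most $\eps2^j$ for all $k\le N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smoothing}]
We may assume that $\|G\|=1$. For $u>0$ let $B_u=\{G(Y)\le u<G(Y+\eps)\}$, so that
\[G(Y+\eps)-G(Y)=\int_0^\infty\ind_{B_u}\d u.\]
Because $G$ is monotone, $B_u$ confines $Y$ to a deterministic interval of length at most $\eps$. So $\P(B_u)\le C\eps$ by \eqref{moments}. On $B_u$ we also have $e\,w(Y)>u$, so \eqref{moments} gives $\P(B_u)\le C\min(1,w(x)/u)^8$. Taking the geometric mean of these two bounds and using Cauchy--Schwarz,
\[\E[\ind_{B_u}w(Y')]\le Cw(y)\,\P(B_u)^{1/2}\le C\eps^{1/4}\,w(y)\min(1,w(x)/u)^2.\]
Integrating over $u$ proves the lemma, and completes the proof of Proposition \ref{twopoint}.
\end{proof}

\section{Proof of Proposition \ref{static}: survival probabilities}\label{staticsec}

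Choose $M\ge1$ with $|c_n|\le M$ for all $n$, so that $f\in\B_M$ and $f(n)=c_n\sqrt n$ for $n\ge M^2$. In this section $n$ is always large, and constants may depend on the sequence $(c_n)$. Write
\[W_n=\frac{Z_n}{\sqrt n},\qquad\theta_n=\theta(c_n),\qquad\psi_n=H_{2\theta_n},\qquad\delta_n=|c_{n+1}-c_n|.\]
By Lemma \ref{hermite}, the $\theta_n$ lie in a compact subset of $(0,\infty)$, and $|\theta_{n+1}-\theta_n|\le C\delta_n$. We will estimate $p_n$ by way of
\[m_n=\E[\psi_n(W_n);\,P_n].\]

\subsection{Comparing $m_n$ with $p_n$}

If $4^j\le n<4^{j+1}$, then $w(W_n)\le w(2^{-j}Z_{4^j})\exp(2^{-j}|Z_n-Z_{4^j}|)$. By independence of increments and Lemmas \ref{onewalk}(a) and \ref{doubling},
\begin{equation}\label{wmoment}
\E[w(W_n);\,P_n]\le C\pi_j(w)\le Cp_n.
\end{equation}
On $P_n$ we have $W_n\ge c_n$, so $0\le\psi_n(W_n)\le Cw(W_n)$, and hence $m_n\le Cp_n$. By Lemma \ref{hermite} there exists $R$ such that $\psi_n\ge1$ on $[R,\infty)$ for all $n$. So FKG and the central limit theorem give $m_n\ge p_n\P(W_n\ge R)\ge p_n/C$. Thus $m_n\asymp p_n$.

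\subsection{A recursion for $m_n$}

Let
\[D=W_{n+1}-W_n=\Big(\sqrt{\tfrac n{n+1}}-1\Big)W_n+\frac{\xi_{n+1}}{\sqrt{n+1}},\]
and write $\E_n$ for expectation conditional on the first $n$ steps. Since $|W_n|\le\sqrt n$, we have $|D|\le2n^{-1/2}$ and
\[\E_n[D]=-\frac{W_n}{2n}+O(n^{-3/2}),\qquad\E_n[D^2]=\frac1n+O\Big(\frac{1+W_n^2}{n^2}\Big).\]
On $P_n$ we have $W_n\ge-M$, so any fixed polynomial in $W_n$ is $O(w(W_n))$. We now use Taylor's formula, the derivative bounds of Lemma \ref{hermite}, and the identity $\psi_n''-x\psi_n'=-2\theta_n\psi_n$. They give, on $P_n$,
\begin{equation}\label{drift}
\E_n[\psi_{n+1}(W_{n+1})]=\Big(1-\frac{\theta_n}n\Big)\psi_n(W_n)+O\big((n^{-3/2}+\delta_n)\,w(W_n)\big).
\end{equation}

On $P_n\setminus P_{n+1}$ we have $c_n-2n^{-1/2}\le W_{n+1}<c_{n+1}$. Since $\psi_{n+1}(c_{n+1})=0$, it follows that $|\psi_{n+1}(W_{n+1})|\le C(n^{-1/2}+\delta_n)$ on this event. Combining this with \eqref{drift}, \eqref{wmoment} and $m_n\asymp p_n$, we obtain
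\[m_{n+1}=m_n\Big(1-\frac{\theta_n}n+e_n\Big),\qquad\text{where}\quad|e_n|\le C\Big(n^{-3/2}+\delta_n+\frac{p_n-p_{n+1}}{\sqrt n\,p_n}\Big).\]
The sum of the last fraction over $4^j\le n<4^{j+1}$ is at most $2^{-j}q_j/q_{j+1}\le2^{-j}/\kappa$. Hence $\sum_n|e_n|<\infty$. Since also $\sum_n(\theta_n/n)^2<\infty$, taking logarithms gives
\[\log m_n=-\sum_{k=1}^n\frac{\theta_k}k+O(1).\]
As $m_n\asymp p_n$, this proves Proposition \ref{static}.

\section{Proofs of Lemmas \ref{hermite}, \ref{energy} and \ref{shift}}\label{techsec}

We begin with Lemma \ref{shift}, since it is needed for Lemma \ref{energy}.

\begin{proof}[Proof of Lemma \ref{shift}]
We use the notation of Section \ref{twopointsec} for the boundary $f$. Choose $j$ so large that $N=4^j-m$ is positive, $N+b\ge R_12^j$, and
\[M\sqrt{n+m}+|b|\le\min\big((M+1)\sqrt n,\,n\big)\qquad\text{for all }n>N.\]
Set $\tilde f(n)=-\infty$ for $n\le N$ and $\tilde f(n)=f(n+m)-b$ for $n>N$. Then $\tilde f\in\B_{M+1}$. For $r\ge j$, by considering the event $\{S_N=N\}$ and applying Lemma \ref{onewalk}(c),
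\[p_{4^r-m}(\tilde f)=\E\big[K_{j,r}1\big(2^{-j}(b+S_N)\big)\big]\ge2^{-N}K_{j,r}1(R_1)\ge2^{-N-1}q_r.\]
For large $n$ we can choose $r\ge j$ with $n+m\le4^r\le16n$. Then $p_n(\tilde f)\ge2^{-N-1}\kappa^2p_n(f)$ by Lemma \ref{doubling}. The finitely many remaining ratios are positive.
\end{proof}

The first part of the next proof is the usual energy argument, as in \cite{SS} and \cite{PR}. The second part uses L\'evy's zero-one law, as Peres, Schramm and Steif \cite{PSS} do for percolation on trees.

\begin{proof}[Proof of Lemma \ref{energy}]
We first show that the conclusion holds on an event of probability at least $\eta(M):=1/(16C_0(M))$. It is important that this number does not depend on $f$, $\varphi$ or $\lambda$.

For $s\ne t$, we have $p_{1/|s-t|}(f^N)=1$ once $N$ is large. By \eqref{trunc}, \eqref{energycond} and dominated convergence, we can fix $N$ such that
\[\iint\frac{\d\lambda(s)\d\lambda(t)}{p_{1/|s-t|}(f^N)}\le2.\]
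Define random measures by
\[\d\mu_n(t)=\frac{\ind_{T_n(f^N)}(t)}{p_n(f^N)}\d\lambda(t).\]
Then $\E[\mu_n([0,1])]=1$. By stationarity and Proposition \ref{twopoint}, applied to $f^N\in\B_M$,
\[\E[\mu_n([0,1])^2]\le2C_0\qquad\text{and}\qquad\sup_n\E[I_\varphi(\mu_n)]<\infty.\]
The Paley--Zygmund inequality gives $\P(\mu_n([0,1])\ge1/2)\ge2\eta(M)$. Choose $L$ such that $\P(I_\varphi(\mu_n)>L)\le\eta(M)$ for all $n$. Then with probability at least $\eta(M)$, there are infinitely many $n$ for which $\mu_n([0,1])\ge1/2$ and $I_\varphi(\mu_n)\le L$.

Work on this event. Since $\varphi\ge1$, these measures have mass at most $\sqrt L$, so a subsequence converges weakly to a non-zero measure $\mu$. By lower semicontinuity $I_\varphi(\mu)\le L$, and in particular $\mu$ has no atoms. The support of $\mu$ is contained in $\operatorname{supp}\lambda$ and in the closure of every $T_n(f^N)$. A point of this closure that is not in $T_n(f^N)$ is a time at which some clock rings, and there are only countably many such times. So $\mu$ is carried by $T(f^N)\cap\operatorname{supp}\lambda$. Normalising $\mu$ proves our first claim.

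Now let $\G_m$ be the $\sigma$-algebra generated by the processes $X_1,\ldots,X_m$. Almost surely these processes jump only finitely often in $[0,1]$. Since $\lambda$ has no atoms, there is a closed interval $J\subset[0,1]$, with rational endpoints and $\lambda(J)>0$, on which they are all constant. Take the first such interval in some fixed enumeration, so that $J$ is $\G_m$-measurable. Let $b$ and $\varsigma$ be the values of $Z_m$ and $\xi_m$ on $J$. For $t\in J$,
\[Z_{m+n}(t)=b+\tilde Z_n(t),\]
where $\tilde Z$ is the switch walk built from the bits $\varsigma X_{m+1},X_{m+2},X_{m+3},\ldots$. Given $\G_m$, the process $\tilde Z$ has the same law as $Z$.

Let $\tilde f\in\B_{M+1}$ be the boundary given by Lemma \ref{shift}. A time $t\in J$ belongs to $\Ecal(f)$ if and only if $\tilde Z_n(t)\ge\tilde f(n)$ for all large $n$. Moreover \eqref{energycond} holds for $\tilde f$ and the normalised restriction of $\lambda$ to $J$. We apply the first claim to $\tilde Z$, for each of the countably many values of $(J,b,\varsigma)$. This produces an event $A_m$ on which the conclusion of the lemma holds, with $\P(A_m\,|\,\G_m)\ge\eta(M+1)$ almost surely.

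Let $A=\bigcup_mA_m$. Then $\P(A\,|\,\G_m)\ge\eta(M+1)>0$ for every $m$. By L\'evy's zero-one law the left-hand side converges to $\ind_A$ almost surely, so $\P(A)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hermite}]
For $\nu,x\in\R$, using the principal branch of the power, set
\[H_\nu(x)=\frac1{\sqrt{2\pi}}\int_\R(1+iy)^\nu e^{(1+iy-x)^2/2}\d y.\]
This is real and smooth in $(\nu,x)$. Differentiating gives $H_\nu'=xH_\nu-H_{\nu+1}$, and integrating by parts gives $H'_\nu=\nu H_{\nu-1}$. Together these imply $H_\nu''-xH_\nu'+\nu H_\nu=0$. For $x>0$, moving the contour shows that $H_\nu(x)=\E[(x+i\mathcal N)^\nu]$, where $\mathcal N$ is a standard Gaussian. The asymptotics and the polynomial bounds follow from this formula. Any linearly independent solution grows faster than every polynomial, as the Wronskian is a multiple of $e^{x^2/2}$. So this is the function defined in the introduction.

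Let $\nu>0$ and write $\omega(x)=e^{-x^2/2}$. The equation reads $(\omega H_\nu')'=-\nu\omega H_\nu$, so
\[\omega(x)H'_\nu(x)=\nu\int_x^\infty\omega H_\nu.\]
If $H_\nu$ were everywhere positive, then $H'_\nu$ would be bounded below by a positive constant on $(-\infty,0]$, which is impossible. Thus $H_\nu$ has a largest zero $z(\nu)$. It is simple, by uniqueness of solutions. The implicit function theorem, together with the locally uniform positivity of $H_\nu(x)$ for large $x$, shows that $z$ is smooth.

Write $H=H_\nu$ and $\dot H=\partial_\nu H_\nu$. Differentiating the equation in $\nu$ gives $\big(\omega(H\dot H'-\dot HH')\big)'=-\omega H^2$. Integrating over $(z(\nu),\infty)$, we find
\begin{equation}\label{zprime}
z'(\nu)=-\frac{\dot H(z(\nu))}{H'(z(\nu))}=\frac{\int_{z(\nu)}^\infty\omega H^2}{\omega(z(\nu))\,H'(z(\nu))^2}>0.
\end{equation}
As $\nu\downarrow0$, we have $H_\nu\to H_0=1$ locally uniformly, while $H_\nu$ stays positive on a fixed half-line $[R,\infty)$. Hence $z(\nu)\to-\infty$. For integer $n$, $H_n$ is the $n$th Hermite polynomial. Its zeros are real and symmetric and their squares sum to $n(n-1)$, so $z(n)\ge\sqrt{n-1}$. Thus $z$ is a diffeomorphism from $(0,\infty)$ onto $\R$, and $\theta=z^{-1}/2$ has the stated properties.

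Finally, $H_2(x)=x^2-1$ and $z(2)=1$. Integration by parts gives
\[\int_1^\infty(x^2-1)^2\,\omega(x)\d x=2e^{-1/2}+2\int_1^\infty\omega(x)\d x.\]
By \eqref{zprime} we conclude that $1/\theta'(1)=2z'(2)=1+\sqrt e\int_1^\infty\omega(x)\d x=a_*$.
\end{proof}

\end{document}
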